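\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\calclayout
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ini}{\operatorname{in}}

\title[A power saving for commuting matrices]{A power saving in the linear bound for commuting matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be the dimension of the algebra generated by $m\geq3$ commuting
$n\times n$ matrices over a field. We prove
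\[
 D+\frac{m-1}{2}\,D^{1-1/m}\leq C_mn,\qquad
 C_m=\frac{\Gamma(m)}{\Gamma((m+1)/2)^2}.
\]
For three matrices this gives $D\leq2n-n^{2/3}$; the previous bound was
$2n-2$. The same inequality holds for the lengths of an Artinian local ring
of embedding dimension at most $m$ and of a faithful module, also in mixed
characteristic. The leading coefficient $C_m$ is not improved.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_1,\dots,A_m$ be commuting $n\times n$ matrices over a field $\F$. We
study upper bounds for the dimension $D$ of the unital algebra they generate.

When $m\leq2$ one has $D\leq n$, by work of Motzkin and Taussky \cite{MT} and
of Gerstenhaber \cite{Gerstenhaber}; Wadsworth \cite{Wadsworth} gave a proof in
terms of modules. This inequality fails for $m\geq4$, and the Gerstenhaber
problem asks whether it holds for $m=3$. Bergman \cite[\S6]{Bergman} asked
whether $D/n$ is bounded when $m$ is fixed. Li, Luo, Song, and Zeng \cite{LLSZ}
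answered his question with the estimate $D\leq(2^m-1)(n-1)+1$. Luo, Song, and
Zeng \cite[Theorem 1.1]{LSZ} then proved, for $m\geq3$ and $n\geq2$, that
\begin{equation}\label{eq:old}
 D<C_m(n-1)+1,\qquad\text{where}\quad
 C_m=\frac{\Gamma(m)}{\Gamma((m+1)/2)^2}.
\end{equation}
To our knowledge, this is the best general bound so far. It lies below $C_mn$
by a constant. We replace that constant by a power of $n$.

\begin{theorem}\label{thm:main}
Let $m\geq3$ and $n\geq1$. If $A_1,\dots,A_m\in M_n(\F)$ commute and
$D=\dim_\F\F[A_1,\dots,A_m]$, then
\begin{equation}\label{eq:main}
 D+\frac{m-1}{2}\,D^{1-1/m}\leq C_mn.
\end{equation}
Consequently,
\begin{equation}\label{eq:explicit}
 D\leq C_mn-\frac{m-1}{2}\,n^{1-1/m}.
\end{equation}
In particular,
\[
 \dim_\F\F[A,B,C]\leq2n-n^{2/3},\qquad
 \dim_\F\F[A_1,\dots,A_5]\leq6n-2n^{4/5}.
\]
\end{theorem}

Formula \eqref{eq:main} implies Formula \eqref{eq:old} for all $m\geq3$ and
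$n\geq2$ (Proposition~\ref{prop:compare}). It does not lower the coefficient of
$n$, and it does not settle the Gerstenhaber problem.

\subsection{Artinian local rings}
Bergman \cite[\S5]{Bergman} also considered such inequalities for lengths of
modules over rings that need not contain a field. The bounds of
\cite{LLSZ,LSZ} concern algebras over a field, and the proof of Formula
\eqref{eq:old} takes tensor powers over that field. Our argument needs no
ground field. Write $\len$ for length.

\begin{theorem}\label{thm:local}
Let $R$ be an Artinian local ring whose maximal ideal is generated by at most
$m$ elements, where $m\geq3$. Let $M$ be a faithful $R$-module of finite
length. Then Formula \eqref{eq:main} holds with $D=\len R$ and $n=\len M$.
\end{theorem}

\subsection{An invariant of monomial ideals}
We identify a monomial ideal $H$ in the variables $x_1,\dots,x_m$ with the set
of monomials it contains. Its colength $\ell(H)$ is the number of monomials
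outside $H$. All monomial ideals below have finite colength, and the unit ideal
is allowed. For a monomial ideal $I$ and real numbers $p,q>0$, set
\begin{equation}\label{eq:tau}
 \tau_I(p,q)=\min\{p\,\ell(H)+q\,\ell(K):\ H,K\text{ monomial ideals},\
 HK\subseteq I\},
\end{equation}
and
\begin{equation}\label{eq:theta}
 \theta(I)=\frac12\int_0^\infty\tau_I(1,\rho^{-2})\,d\rho.
\end{equation}
This definition is modelled on the integral used in \cite[\S6]{LSZ} to estimate
the regularized rank $\widetilde g_\F(R)$ of an algebra.
Theorem~\ref{thm:local} is the combination of the next two results. We write
$\fn=(x_1,\dots,x_m)$.

\begin{theorem}\label{thm:faithful}
For $R$ and $M$ as in Theorem~\ref{thm:local}, there is a monomial ideal $I$ in
$m$ variables such that $\ell(I)=\len R$ and $\theta(I)\leq\len M$.
\end{theorem}

\begin{theorem}\label{thm:theta}
Let $I$ be a monomial ideal of colength $D\geq1$ in $m\geq3$ variables. Then
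\begin{equation}\label{eq:thetalower}
 C_m\theta(I)\geq D+\frac{m-1}{2}\,D^{1-1/m}.
\end{equation}
For $I=\fn^N$, with $m$ fixed and $N\to\infty$, one has
\begin{equation}\label{eq:thetaupper}
 C_m\theta(I)\leq D+
 \left(\frac{m(m-1)}{2\,(m!)^{1/m}}+o(1)\right)D^{1-1/m}.
\end{equation}
\end{theorem}

Since $m/(m!)^{1/m}<e$, the exponent $1-1/m$ in Formula \eqref{eq:thetalower}
is optimal, and its coefficient is optimal up to a factor less than $e$.

\subsection{Outline of the proof}
Section~\ref{sec:faithful} considers an infinite generic matrix with entries in
$M$. For each rectangular corner, the relations among the rows and the
relations among the columns give two ideals with product zero. A weighted sum
over all corners proves Theorem~\ref{thm:faithful}. The vanishing of the
product is a differential form of the lemma of Flanders \cite{Flanders}, and
its $1\times1$ case corresponds to the square-zero annihilator of \cite{LLSZ}.
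Rectangular generic matrices play a similar role in the theory of
noncommutative rank \cite{DM}.

To prove Theorem~\ref{thm:theta}, we must retain the lattice information that
is lost in the product-colength inequality of \cite{LLSZ}, which is proved by
comparing volumes (see also de Fernex's appendix to \cite{KN}).
Section~\ref{sec:compression} uses compressions, in the manner of discrete
Brunn--Minkowski theory \cite{GG}, to reduce to an ideal lying between
$\fn^{2d}$ and $\fn^d$. Our compressions exchange a variable for a quadratic
monomial. Section~\ref{sec:urn} counts monomials along a random chain, as in
Lubell's proof of Sperner's theorem \cite{Lubell}; the chain comes from the
P\'olya urn \cite{EP}. This bounds $\theta(I)$ from below by an average of the
values $\theta(\fn^N)$ with $d\leq N\leq2d$. Section~\ref{sec:estimates}
estimates that average, and Section~\ref{sec:optimality} proves Formula
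\eqref{eq:thetaupper}.

All rings are commutative and unital. The proofs of the four theorems use no
result of \cite{LLSZ,LSZ}.

\section{Faithful modules and generic matrices}\label{sec:faithful}

The function $\tau_I$ is symmetric, homogeneous of degree one, and
nondecreasing in each variable. Taking $H$ or $K$ to be the unit ideal gives
$\tau_I(p,q)\leq\ell(I)\min\{p,q\}$, so the integral in Formula
\eqref{eq:theta} converges. The substitution $\rho\mapsto1/\rho$ shows that the
ranges $\rho<1$ and $\rho>1$ contribute equally. Hence
\begin{equation}\label{eq:half}
 \theta(I)=\int_0^1\tau_I(1,\rho^{-2})\,d\rho.
\end{equation}

\subsection{Initial ideals}
We need initial ideals in a form that does not refer to a coefficient field.

\begin{lemma}\label{lem:initial}
Let $S$ be an Artinian local ring whose maximal ideal is generated by at most
$m$ elements. One can attach to every ideal $H\subseteq S$ a monomial ideal
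$\ini(H)$ in $m$ variables so that
\[
 \ell(\ini(H))=\len(S/H),\qquad \ini(H)\ini(K)\subseteq\ini(HK).
\]
\end{lemma}

\begin{proof}
Choose $m$ generators of the maximal ideal, allowing zeros, and write
$\bar a\in S$ for the value of a monomial $a$ at these generators. Order the
monomials first by degree and then lexicographically. Let $S_{>a}$ and
$S_{\geq a}$ be the ideals generated by the elements $\bar b$ with $b>a$ and
with $b\geq a$, respectively. Define
\[
 \ini(H)=\{a:\ \bar a\in H+S_{>a}\}.
\]
The ideals $H+S_{\geq a}$ form a descending chain that starts at $S$ and
reaches $H$ after finitely many steps. The quotient
$(H+S_{\geq a})/(H+S_{>a})$ is generated by $\bar a$ and is killed by the
maximal ideal. Its length is therefore $0$ if $a\in\ini(H)$ and $1$ otherwise.
This proves the formula for the colength.

Suppose that $\bar a-y\in H$ and $\bar b-z\in K$, with $y\in S_{>a}$ and
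$z\in S_{>b}$. The product of these two elements lies in $HK$ and is congruent
to $\bar a\bar b$ modulo $S_{>ab}$. Thus $ab\in\ini(HK)$. The case $K=S$ shows
that $\ini(H)$ is a monomial ideal.
\end{proof}

\subsection{Row and column relations}
Let $(R,\fm)$ and $M$ be as in Theorem~\ref{thm:local}, and put $n=\len M$.
Choose generators $e_1,\dots,e_c$ of $M$. Take indeterminates $X_{ij\nu}$ for
$i,j\geq1$ and $1\leq\nu\leq c$, and set
\[
 S=R[X]_{\fm R[X]},\qquad M'=S\otimes_RM.
\]
The local ring $S$ is flat over $R$, and $S/\fm S$ is a field. Tensoring with
$S$ therefore preserves composition series, so $\len S=\len R$ and $\len M'=n$.
The map $R\to M^c$, $y\mapsto(ye_1,\dots,ye_c)$, remains injective after
tensoring. Thus $M'$ is a faithful $S$-module. Put
\[
 v_{ij}=\sum_{\nu=1}^cX_{ij\nu}\otimes e_\nu\in M'.
\]
For integers $s,t\geq1$, define ideals of $S$ by
\begin{align*}
 H_{s,t}&=\Bigl\{f_s:\ f\in S^s,\ \sum_{j=1}^sf_jv_{ij}=0
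   \text{ for }1\leq i\leq t\Bigr\},\\
 K_{s,t}&=\Bigl\{g_t:\ g\in S^t,\ \sum_{i=1}^tg_iv_{ij}=0
   \text{ for }1\leq j\leq s\Bigr\},
\end{align*}
and write $u(s,t)=\len(S/H_{s,t})$.

\begin{lemma}\label{lem:generic}
For all $s,t\geq1$,
\[
 \sum_{j\geq1}u(j,t)\leq tn,\qquad
 \len(S/K_{s,t})=u(t,s),\qquad H_{s,t}K_{s,t}=0.
\]
\end{lemma}

\begin{proof}
Let $N_j\subseteq(M')^t$ be the submodule generated by the first $j$ columns of
the matrix formed by the first $t$ rows of $(v_{ij})$. Then
$N_j/N_{j-1}\cong S/H_{j,t}$, which gives the first assertion.

Exchanging $X_{ij\nu}$ with $X_{ji\nu}$ defines an $R$-algebra automorphism of
$S$. Its action on $M'$ transposes the matrix $(v_{ij})$, so it carries
$H_{t,s}$ onto $K_{s,t}$. This gives the second assertion.

Let $f$ and $g$ be vectors as in the definitions of $H_{s,t}$ and $K_{s,t}$,
and fix $\nu$. The $R$-linear derivation $\partial=\partial/\partial X_{ts\nu}$
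extends to $S$, and acts on $M'$ through the first tensor factor.
Differentiating the relations satisfied by $f$ gives
\[
 \sum_{j=1}^s(\partial f_j)v_{ij}+\delta_{it}\,f_s\otimes e_\nu=0
 \qquad(1\leq i\leq t).
\]
Multiply by $g_i$ and sum over $i$. The terms involving $\partial f_j$ vanish
by the choice of $g$, leaving $g_tf_s\otimes e_\nu=0$. As $\nu$ was arbitrary
and $M'$ is faithful, $f_sg_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
Apply Lemma~\ref{lem:initial} to $S$ and put $I=\ini(0)$, so that
$\ell(I)=\len R$. By Lemma~\ref{lem:generic}, the initial ideals of $H_{s,t}$
and $K_{s,t}$ are admissible in Formula \eqref{eq:tau}. Hence
\[
 t^{-2}u(s,t)+s^{-2}u(t,s)\geq\tau_I(t^{-2},s^{-2})
 =t^{-2}\tau_I\bigl(1,(s/t)^{-2}\bigr).
\]
Sum this inequality over $1\leq s<t\leq L$ and use the first assertion of
Lemma~\ref{lem:generic}. We obtain
\[
 \sum_{t=1}^L\frac1t\left(\frac1t\sum_{s=1}^{t-1}
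 \tau_I\bigl(1,(s/t)^{-2}\bigr)\right)
 \leq\sum_{t=1}^Lt^{-2}\sum_{s=1}^Lu(s,t)\leq n\sum_{t=1}^L\frac1t.
\]
The expression in large parentheses is a Riemann sum for a bounded monotone
function. By Formula \eqref{eq:half}, it tends to $\theta(I)$ as $t\to\infty$.
Since the harmonic series diverges, letting $L\to\infty$ gives
$\theta(I)\leq n$.
\end{proof}

\section{Compression of monomial ideals}\label{sec:compression}

Fix a variable $x$ and a monomial $w$ of degree two that is not divisible by
$x$. The \emph{string} $[a]$ of a monomial $a$ consists of all monomials of the
form $a(x/w)^j$ with $j\in\mathbb Z$. The strings are finite and partition the
set of monomials. Along a string, the exponent $\deg_x$ takes each value of an
interval $\{0,1,\dots,k\}$ exactly once. The total degree drops by one each
time this exponent rises by one. For a monomial ideal $H$, define
\[
 H^\circ=\{a:\ \deg_xa<|H\cap[a]|\}.
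\]
Thus $H^\circ$ meets each string in as many monomials as $H$ does, namely in
those of highest total degree.

\begin{lemma}\label{lem:compression}
Let $H$ and $K$ be monomial ideals. Then $H^\circ$ is a monomial ideal,
$\ell(H^\circ)=\ell(H)$, and $H^\circ K^\circ\subseteq(HK)^\circ$.
\end{lemma}

\begin{proof}
Let $a\in H^\circ$ and $b\in K^\circ$. The sets $H\cap[a]$ and $K\cap[b]$ have
at least $\deg_xa+1$ and $\deg_xb+1$ elements, respectively. Products of their
elements lie in $HK\cap[ab]$, and the exponents of $x$ add. Finite nonempty sets
of integers satisfy $|Y+Z|\geq|Y|+|Z|-1$. Therefore
\[
 |HK\cap[ab]|\geq\deg_x(ab)+1,
\]
which says that $ab\in(HK)^\circ$. Taking $K$ to be the unit ideal, for which
$K^\circ=K$, shows that $H^\circ$ is an ideal. The colength is preserved string
by string.
\end{proof}

\begin{proposition}\label{prop:stable}
For every monomial ideal $I$ with $\ell(I)\geq1$, there are a monomial ideal $J$
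and an integer $d\geq1$ such that
\[
 \ell(J)=\ell(I),\qquad\theta(J)\leq\theta(I),\qquad
 \fn^{2d}\subseteq J\subseteq\fn^d,\qquad J\not\subseteq\fn^{d+1}.
\]
\end{proposition}

\begin{proof}
If $HK\subseteq I$, then $H^\circ K^\circ\subseteq I^\circ$ by
Lemma~\ref{lem:compression}. Hence $\tau_{I^\circ}\leq\tau_I$ and
$\theta(I^\circ)\leq\theta(I)$. If $I^\circ\ne I$, then passing to $I^\circ$
strictly decreases the sum of the degrees of the monomials outside the ideal.
After finitely many compressions, with varying $x$ and $w$, we thus reach an
ideal $J$ that is fixed by all of them.

For every variable $x$, every monomial $a$, and every monomial $w$ of degree
two, this ideal satisfies
\begin{equation}\label{eq:stable}
 xa\in J\quad\Longrightarrow\quad wa\in J.
\end{equation}
Indeed, this is clear if $x$ divides $w$. Otherwise $wa$ lies in the string of
$xa$ and has a smaller exponent of $x$.

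Let $d\geq1$ be the least degree of a monomial in $J$. Any monomial of degree
$2d$ is a product of $d$ quadratic monomials. Start from a member of $J$ of
degree $d$ and replace its $d$ linear factors by these quadratic monomials, one
at a time. Formula \eqref{eq:stable} shows that the result lies in $J$.
\end{proof}

\section{Random chains of monomials}\label{sec:urn}

Let $h_j=\binom{j+m-1}{m-1}$ be the number of monomials of degree $j$. For
$N\geq1$, set
\begin{equation}\label{eq:VW}
 V(N)=\sum_{j=0}^{N-1}h_j=\binom{N+m-1}{m},\qquad
 W(N)=\sum_{i+j=N-1}\sqrt{h_ih_j}.
\end{equation}

We choose a random sequence $y_1,y_2,\dots$ of variables, and write
$Y_j=y_1\cdots y_j$ and $Y_0=1$. If
$Y_j=x_1^{\alpha_1}\cdots x_m^{\alpha_m}$, then $y_{j+1}$ is chosen to be $x_i$
with probability $(\alpha_i+1)/(j+m)$. A given word of length $j$ with
exponents $\alpha_1,\dots,\alpha_m$ then has probability
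\[
 \frac{\alpha_1!\cdots\alpha_m!}{m(m+1)\cdots(m+j-1)}.
\]
This does not depend on the order of the letters, so the distribution of
$(y_1,\dots,y_j)$ is invariant under permutations. There are
$j!/(\alpha_1!\cdots\alpha_m!)$ words with these exponents. Hence $Y_j$ is
uniformly distributed on the monomials of degree $j$, and every monomial ideal
$H$ satisfies
\begin{equation}\label{eq:count}
 \ell(H)=\sum_{j\geq0}h_j\,\PP(Y_j\notin H).
\end{equation}

\begin{proposition}\label{prop:urn}
Let $J$ be a monomial ideal with $\ell(J)\geq1$, and let
$T=\min\{j:Y_j\in J\}$. Then
\[
 \ell(J)=\E\,V(T),\qquad\theta(J)\geq\E\,W(T).
\]
\end{proposition}

\begin{proof}
The variable $T$ is bounded and positive. Since $J$ is an ideal, $Y_j\notin J$
holds exactly when $T>j$. The first identity is therefore Formula
\eqref{eq:count}.

Suppose that $HK\subseteq J$. Fix $i,j\geq0$, and put $N=i+j+1$ and
$Y'=y_{j+1}\cdots y_{N-1}$. If $T=N$, then $Y_jY'=Y_{N-1}\notin J$, so
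$Y_j\notin H$ or $Y'\notin K$. The event
\[
 \{T=N\}=\{Y_{N-1}\notin J,\ Y_N\in J\}
\]
is unchanged by permutations of the first $N-1$ letters. Moving the $i$ letters
of $Y'$ to the front gives
\[
 \PP(T=N,\ Y'\notin K)=\PP(T=N,\ Y_i\notin K).
\]
Consequently,
\[
 \PP(T=N)\leq\PP(T=N,\ Y_j\notin H)+\PP(T=N,\ Y_i\notin K).
\]
Multiply by $\min\{ph_j,qh_i\}$ and sum over all $i,j\geq0$. For fixed $j$, the
events $\{T=i+j+1\}$ are disjoint as $i$ varies, and the same holds with $i$
and $j$ interchanged. Formula \eqref{eq:count} thus yields
\[
 \sum_{i,j\geq0}\min\{ph_j,qh_i\}\,\PP(T=i+j+1)\leq p\,\ell(H)+q\,\ell(K).
\]
The left side is therefore a lower bound for $\tau_J(p,q)$. Take $p=1$ and
$q=\rho^{-2}$, and integrate using
\begin{equation}\label{eq:sqrt}
 \frac12\int_0^\infty\min\{a,b\rho^{-2}\}\,d\rho=\sqrt{ab}\qquad(a,b>0).
\end{equation}
This gives $\theta(J)\geq\E\,W(T)$.
\end{proof}

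\section{Binomial estimates and the main inequality}\label{sec:estimates}

\subsection{Two elementary estimates}
Throughout this section $m\geq3$. Put
\[
 U(N)=C_mW(N)-V(N).
\]

\begin{lemma}\label{lem:U}
If $m\geq4$ and $N\geq1$, then
\begin{equation}\label{eq:Ugeneral}
 U(N)\geq\frac{(m-1)^2}{2\,(m!)^{1/m}}\,V(N)^{1-1/m}.
\end{equation}
If $m=3$ and $N\geq2$, then
\begin{equation}\label{eq:Uthree}
 U(N)\geq\frac{32^{1/3}}{1+\sqrt3}\,V(N)^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=(m-1)/2$, and let $g_j=\Gamma(j+r+1)/(\Gamma(r+1)\,j!)$ be the
coefficient of $z^j$ in $(1-z)^{-r-1}$. Squaring this series gives
\begin{equation}\label{eq:convolution}
 \sum_{i+j=N-1}g_ig_j=V(N).
\end{equation}
We first show that
\begin{equation}\label{eq:gurland}
 \Phi_j:=\frac{C_mh_j}{g_j^2}=\frac{\Gamma(j+2r+1)\,j!}{\Gamma(j+r+1)^2}
 \geq1+\frac{r^2}{j+1}=:\Psi_j.
\end{equation}
This is a case of Gurland's inequality \cite{Gurland}, and it can be checked as
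follows. We have
\[
 \frac{\Phi_j}{\Phi_{j+1}}=1+\frac{r^2}{(j+1)(j+2r+1)},\qquad
 \frac{\Psi_j}{\Psi_{j+1}}=1+\frac{r^2}{(j+1)(j+r^2+2)}.
\]
Since $2r+1\leq r^2+2$, the sequence $\Phi_j/\Psi_j$ is nonincreasing. Its limit
is $1$ by Stirling's formula, which proves Formula \eqref{eq:gurland}.

If $i+j=N-1$, then $(i+1)(j+1)\leq(N+1)^2/4$, and so
\[
 \Psi_i\Psi_j=1+\frac{r^2(N+1+r^2)}{(i+1)(j+1)}
 \geq\left(1+\frac{2r^2}{N+1}\right)^2.
\]
As $C_m\sqrt{h_ih_j}=g_ig_j\sqrt{\Phi_i\Phi_j}$, Formula
\eqref{eq:convolution} gives
\[
 U(N)\geq\frac{(m-1)^2}{2}\cdot\frac{V(N)}{N+1}.
\]
For $m\geq4$, the inequality $N(N+3)\geq(N+1)^2$ shows that
\[
 m!\,V(N)=N(N+1)\cdots(N+m-1)\geq(N+1)^m.
\]
Formula \eqref{eq:Ugeneral} follows.

Now let $m=3$ and $N\geq2$, so that $C_3=2$ and $g_j=j+1$. For $i+j=N-1$, put
$k=(i+1)(j+1)$. Then $k\geq N$, so $(N+2)/k\leq2$, and
\[
 2\sqrt{h_ih_j}-k=\sqrt{k(k+N+2)}-k
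 =\frac{N+2}{1+\sqrt{1+(N+2)/k}}\geq\frac{N+2}{1+\sqrt3}.
\]
Summing the $N$ terms gives $U(N)\geq N(N+2)/(1+\sqrt3)$. Finally,
$(N+1)^2\leq\frac98N(N+2)$ for $N\geq2$, so $32\,V(N)^2\leq(N(N+2))^3$. This
proves Formula \eqref{eq:Uthree}.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $Z$ be a random variable with values in $[a,2^ma]$, where $a>0$. Then
\[
 \E\,Z^{1-1/m}\geq\kappa_m(\E\,Z)^{1-1/m},\qquad
 \kappa_m=\frac{3m}{7(m-1)}\left(\frac{4(m-1)}{3}\right)^{1/m}.
\]
\end{lemma}

\begin{proof}
By scaling, assume that $a=1$. The inequality $z^{1-1/m}\geq(3z+4)/7$ holds at
$z=1$. It holds at $z=2^m$ because $2^{m-1}\geq4$. By concavity, it holds on
$[1,2^m]$. With $\mu=\E\,Z$, the arithmetic--geometric mean inequality now
gives
\[
 7\,\E\,Z^{1-1/m}\geq(m-1)\cdot\frac{3\mu}{m-1}+4
 \geq m\left(\frac{3\mu}{m-1}\right)^{1-1/m}4^{1/m}
 =7\kappa_m\mu^{1-1/m}.\qedhere
\]
\end{proof}

\subsection{Proofs of the bounds}

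\begin{proof}[Proof of Formula \eqref{eq:thetalower}]
Choose $J$ and $d$ by Proposition~\ref{prop:stable}, and let $T$ be as in
Proposition~\ref{prop:urn}. Then $d\leq T\leq2d$ and $\E\,V(T)=D$, while
\[
 C_m\theta(I)-D\geq\E\,U(T).
\]
It remains to show that $\E\,U(T)\geq\frac{m-1}{2}D^{1-1/m}$. Since
$V(2d)\leq2^mV(d)$, Lemma~\ref{lem:chord} applies to $Z=V(T)$.

Suppose that $m\geq4$. Formula \eqref{eq:Ugeneral} and Lemma~\ref{lem:chord}
give
\[
 \E\,U(T)\geq\frac{m-1}{2}\,b_m^{1/m}D^{1-1/m},\qquad
 b_m=\frac{4(m-1)}{3}\cdot\frac{(3m/7)^m}{m!}.
\]
Here $b_4=(12/7)^4/6>1$, and for $m\geq4$,
\[
 \frac{b_{m+1}}{b_m}=\frac{m}{m-1}\cdot\frac37\left(1+\frac1m\right)^m
 >\frac37\left(\frac54\right)^4>1.
\]
Thus $b_m>1$, as required.

Suppose that $m=3$ and $d\geq2$. The constant in Formula \eqref{eq:Uthree}
exceeds $1.16$, and $\kappa_3=\frac9{14}(8/3)^{1/3}>0.89$. Their product exceeds
$1$, so $\E\,U(T)\geq D^{2/3}$.

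Finally, suppose that $m=3$ and $d=1$. Then $J$ contains $\fn^2$ and at least
one variable. Hence $D\in\{1,2,3\}$, $T\in\{1,2\}$, and $\PP(T=2)=(D-1)/3$.
Since $U(1)=1$ and $U(2)=4\sqrt3-4$,
\[
 \E\,U(T)=1+\frac{4\sqrt3-5}{3}(D-1)\geq1+0.64\,(D-1).
\]
This is at least $D^{2/3}$ in each of the three cases, because $2^{2/3}<1.6$
and $3^{2/3}<2.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Formula \eqref{eq:thetalower} to the ideal supplied by
Theorem~\ref{thm:faithful}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extending scalars does not change $D$, so we may take $\F$ to be algebraically
closed. Write $\F[A_1,\dots,A_m]=R_1\times\cdots\times R_k$ with each $R_i$
local, and let $\F^n=M_1\oplus\cdots\oplus M_k$ be the corresponding
decomposition. Each $M_i$ is faithful over $R_i$. The residue field of $R_i$ is
$\F$, so lengths are dimensions, and the maximal ideal of $R_i$ is generated by
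the images of $A_1-\lambda_1,\dots,A_m-\lambda_m$ for suitable scalars
$\lambda_j$. Apply Theorem~\ref{thm:local} to each pair $(R_i,M_i)$ and add the
inequalities. Since $z\mapsto z^{1-1/m}$ is subadditive, we obtain Formula
\eqref{eq:main}.

If $D\geq n$, Formula \eqref{eq:explicit} follows at once. The case $D=n=1$ of
Formula \eqref{eq:main} says that $C_m\geq(m+1)/2$. The right side of Formula
\eqref{eq:explicit} is therefore at least $n$, which settles the case $D<n$.
The two special cases use $C_3=2$ and $C_5=6$.
\end{proof}

\section{Optimality of the exponent for the invariant}\label{sec:optimality}

\begin{lemma}\label{lem:power}
For every $N\geq1$, one has $\ell(\fn^N)=V(N)$ and $\theta(\fn^N)=W(N)$.
\end{lemma}

\begin{proof}
The colength is clear. For $J=\fn^N$ we have $T=N$, so
Proposition~\ref{prop:urn} gives $\theta(\fn^N)\geq W(N)$.

Conversely, let $p,q>0$. The sequence $h_j$ is increasing. Hence there is
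$a\in\{0,\dots,N\}$ such that, for $0\leq j<N$, the inequality
$ph_j\leq qh_{N-1-j}$ holds exactly when $j<a$. The pair $H=\fn^a$,
$K=\fn^{N-a}$ gives
\[
 \tau_{\fn^N}(p,q)\leq\sum_{i+j=N-1}\min\{ph_j,qh_i\}.
\]
Now integrate, using Formula \eqref{eq:sqrt}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:theta}]
Put $r=(m-1)/2$, $L=N+m-1$, and $\psi(z)=(z(L-z))^r$. The
arithmetic--geometric mean inequality gives $(m-1)!\,h_j\leq(j+m/2)^{m-1}$.
Therefore
\[
 (m-1)!\,W(N)\leq\sum_{j=0}^{N-1}\psi(j+m/2).
\]
The right side is the midpoint sum, with unit steps, for $\int_r^{L-r}\psi$.
Its error is at most $\frac18\int_0^L|\psi''|$. This integral is finite because
$r\geq1$, and it is $O(L^{m-2})$ by scaling. The beta integral gives
$\int_0^L\psi=L^m/(mC_m)$. Hence
\[
 C_mW(N)\leq\frac{(N+m-1)^m}{m!}+O(N^{m-2})
 =V(N)+\frac{m(m-1)}{2\,m!}\,N^{m-1}+O(N^{m-2}).
\]
Since $V(N)\sim N^m/m!$, Lemma~\ref{lem:power} yields Formula
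\eqref{eq:thetaupper}.
\end{proof}

\begin{remark}\label{rem:regularized}
Over an infinite field, \cite[Lemma 8.1]{LSZ} states that the regularized rank
of $\F[x_1,\dots,x_m]/\fn^N$ is at most $W(N)$. Formula \eqref{eq:thetaupper}
therefore holds with this rank in place of $\theta$. Thus the inequality
$\widetilde g_\F(R)\leq n$ of \cite{LSZ} cannot by itself give a saving of
larger order than the one in Theorem~\ref{thm:main}.
\end{remark}

\section{Comparison with the earlier bound}\label{sec:comparison}

\subsection{Explicit values}

\begin{proposition}\label{prop:compare}
For $m\geq3$ and $n\geq2$, Formula \eqref{eq:main} implies Formula
\eqref{eq:old}.
\end{proposition}

\begin{proof}
We have $C_3=2$, $C_4=32/(3\pi)<4$, and $C_{m+2}/C_m=4m/(m+1)<4$. Hence
$C_m<2^m$. If Formula \eqref{eq:old} fails, then $D>C_m$, and Formula
\eqref{eq:main} gives
\[
 C_m-1\geq\frac{m-1}{2}\,D^{1-1/m}>\frac{m-1}{2}\,C_m^{1-1/m}
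 >\frac{m-1}{4}\,C_m.
\]
This is impossible for $m\geq5$, and the values of $C_3$ and $C_4$ exclude the
other two cases.
\end{proof}

Table~\ref{tab:values} lists the largest integers $D$ allowed by the two
inequalities in a few cases.

\begin{table}[htbp]
\centering
\caption{Upper bounds for $D$.}\label{tab:values}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r r r r r}
\toprule
 & \multicolumn{2}{c}{$m=3$} & \multicolumn{2}{c}{$m=5$}\\
$n$ & \eqref{eq:old} & \eqref{eq:main} & \eqref{eq:old} & \eqref{eq:main}\\
\midrule
30   & 58   & 46   & 174  & 100\\
100  & 198  & 169  & 594  & 372\\
1000 & 1998 & 1849 & 5994 & 4366\\
\bottomrule
\end{tabular}
\end{table}

\subsection{What remains open}
Let $c_m$ be the supremum of $D/n$ over all commuting $m$-tuples. The
estimates
\[
 \binom{m-2}{\lfloor(m-2)/2\rfloor}\leq c_m\leq C_m
\]
of \cite{LLSZ,LSZ} are unchanged by our results. In particular, we have not
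proved that $c_3<2$, while the Gerstenhaber problem asks whether $c_3=1$.
The optimality in Theorem~\ref{thm:theta} concerns the invariant $\theta$, and
we do not claim that Formula \eqref{eq:main} is close to sharp for matrices.
It shows that a smaller leading coefficient, or a saving of larger order than
$n^{1-1/m}$, cannot be obtained from Theorem~\ref{thm:faithful} alone.

\begin{thebibliography}{99}

\bibitem{Bergman}
G.~M. Bergman, \emph{Commuting matrices, and modules over Artinian local
rings}, preprint (2013), arXiv:1309.0053.

\bibitem{DM}
H.~Derksen and V.~Makam, \emph{Polynomial degree bounds for matrix
semi-invariants}, Adv. Math. \textbf{310} (2017), 44--63.

\bibitem{EP}
F.~Eggenberger and G.~P\'olya, \emph{\"Uber die Statistik verketteter
Vorg\"ange}, Z. Angew. Math. Mech. \textbf{3} (1923), 279--289.

\bibitem{Flanders}
H.~Flanders, \emph{On spaces of linear transformations with bounded rank},
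J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{GG}
R.~J. Gardner and P.~Gronchi, \emph{A Brunn--Minkowski inequality for the
integer lattice}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3995--4024.

\bibitem{Gerstenhaber}
M.~Gerstenhaber, \emph{On dominance and varieties of commuting matrices},
Ann. of Math. (2) \textbf{73} (1961), 324--348.

\bibitem{Gurland}
J.~Gurland, \emph{An inequality satisfied by the gamma function},
Skand. Aktuarietidskr. \textbf{39} (1956), 171--172.

\bibitem{KN}
J.~Koll\'ar and A.~N\'emethi, \emph{Durfee's conjecture on the signature of
smoothings of surface singularities}, with an appendix by T.~de Fernex,
arXiv:1411.1039.

\bibitem{LLSZ}
J.~Li, C.~Luo, X.~Song, and Y.~Zeng, \emph{Linear bounds and sharp exponential
growth for commuting matrix algebra}, preprint (2026), arXiv:2611.08135.

\bibitem{Lubell}
D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory
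\textbf{1} (1966), 299.

\bibitem{LSZ}
C.~Luo, X.~Song, and Y.~Zeng, \emph{Linear bound for commuting matrix
algebra II}, preprint (2026), arXiv:2611.11550.

\bibitem{MT}
T.~S. Motzkin and O.~Taussky, \emph{Pairs of matrices with property L. II},
Trans. Amer. Math. Soc. \textbf{80} (1955), 387--401.

\bibitem{Wadsworth}
A.~R. Wadsworth, \emph{The algebra generated by two commuting matrices},
Linear and Multilinear Algebra \textbf{27} (1990), 159--162.

\end{thebibliography}

\end{document}
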